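# The semiclassical limit of Liouville theory in positive curvature, to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacoin, Rhodes and Vargas found the leading-order semiclassical limit of Liouville theory on the sphere when the limiting metric has negative curvature. They stated two conjectures in positive curvature: one under Troyanov's condition, and one for quantum spheres. We prove both. On any closed surface, and for either sign of the curvature, we also obtain an expansion to all orders and Gaussian fluctuations in total variation, whenever the classical minimiser is unique and nondegenerate. Finally, we show that the area measure of the standard quantum sphere converges to that of the round sphere, and we identify its fluctuations.

## 1. Introduction

### 1.1 Setting

Let $(\Sigma,g)$ be a closed connected Riemannian surface with area measure $v$. Write $\rho(f)=\int f\,d\rho$, and put
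$$\|f\|^2=\frac1{2\pi}\int|\nabla f|^2dv,\qquad H=\{f\in H^1(\Sigma):v(f)=0\}.$$
Under $\mathbb P$, let $X\in H^{-1}(\Sigma)$ be the Gaussian free field with Cameron–Martin space $H$. Its covariance is the Green function $G(x,y)=-\log \operatorname{dist}(x,y)+O(1)$. We write $G\rho=\int G(\cdot,y)\rho(dy)$ and $\|F\|_r=(\mathbb E|F|^r)^{1/r}$.

Fix distinct points $z_1,\dots,z_n$ ($n\ge0$), weights $\chi_k<2$, real numbers $\beta,b$, and a bounded measurable function $u$. Define
$$\sigma=e^{\sum_k\chi_kG(z_k,\cdot)}v,\qquad M=e^{\gamma^2u}:\!e^{\gamma X}\!:\sigma,\qquad Z=M(\Sigma),$$
$$p=\frac{\beta}{\gamma^2}+b,\qquad \mathbb P_\gamma=\frac{Z^p}{\mathbb E Z^p}\,\mathbb P .$$
Throughout, $\gamma>0$ is sufficiently small, and $C,c>0$ are constants independent of $\gamma$.

Liouville theory is a special case [DKRV, GRV]. Let $g$ have constant curvature and let $\mathsf e$ be the Euler characteristic. Take insertions $\alpha_k=\chi_k/\gamma$ and put $Q=2/\gamma+\gamma/2$. Then $p=(Q\mathsf e-\sum\alpha_k)/\gamma$, that is,
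$$\beta=2\mathsf e-\sum_k\chi_k,\qquad b=\mathsf e/2 .$$
The function $u$ records the normalisation of the chaos. On the round sphere one may take $u=0$.

The correlation function is an explicit factor times $\mathbb EZ^p$. For $p\ge0$ it is understood at fixed volume. Up to a deterministic $O(\gamma)$ term, the unit-volume Liouville field relative to $g$ is
$$\Phi=X+\gamma^{-1}\log\frac{d\sigma}{dv}-\gamma^{-1}\log Z\qquad\text{under }\mathbb P_\gamma .$$
For $p<0$, the field without the volume constraint is obtained by giving it an independent Gamma-distributed volume.

The classical action is
$$I(h)=I_\beta(h)=\tfrac12\|h\|^2-\beta\log\sigma(e^h),\qquad h\in H.$$
Its critical points solve $h=\beta G\mu_h$, where $\mu_h=e^h\sigma/\sigma(e^h)$. In the Liouville case, $\mu_h$ is the area measure of a conformal metric with Gauss curvature $\pi\beta$ and cone angles $\pi(2-\chi_k)$. Troyanov's condition [Tr] is
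$$\beta<\beta_c:=\min(4,\,4-2\chi_1,\dots,4-2\chi_n).\tag{T}$$

### 1.2 Previous results

Lacoin, Rhodes and Vargas [LRV] treat the sphere with $\beta<0$. They prove leading-order asymptotics for the correlation functions, weak convergence of the fluctuations to a massive free field, and a large deviation principle (LDP). In [LRV, §2.3] they explain that their method does not reach $\beta>0$, and they make two conjectures.

1. Under (T), the unit-volume field satisfies an LDP with action $I$, and converges to the minimiser when that is unique.
2. For $0<\chi<2$, the $\chi/\gamma$-quantum sphere of [DMS] converges to the spherical metric with two equal cone points.

Cerclé [Ce] has since studied the boundary theory. Gordina, Kopfer and Sturm [GKS] obtain the limit and its Gaussian fluctuations on even-dimensional manifolds with nonpositive total $Q$-curvature, without insertions. In positive curvature, Fan and Tu [FT] prove concentration and an LDP for unit-area quantum *disks* of weight in $(0,2)$. They leave fluctuations open and do not obtain order-one asymptotics.

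For positive integer $p$, the moment $\mathbb EZ^p$ is the partition function of an attractive log gas. Its exponential order is known [CLMP, Ki, Be]. Determinant asymptotics and central limit theorems were recently proved for sufficiently small $\beta>0$ [V1, V2].

### 1.3 New results

Let $\mathcal M$ be the space of finite measures on $\Sigma$ with the weak topology. Put $\Theta=(\gamma X,M)$ and $\Psi(h)=(h,e^h\sigma)$.

**Theorem 1.** *Assume (T). Then $I$ attains its minimum $I_*$, and $\gamma^2\log\mathbb EZ^p\to-I_*$. Under $\mathbb P_\gamma$, the pair $\Theta$ satisfies an LDP in $H^{-1}\times\mathcal M$ with speed $\gamma^{-2}$. The rate function is good; it equals $I(h)-I_*$ at $\Psi(h)$ and $+\infty$ outside $\Psi(H)$.*

By the contraction principle, this proves the first conjecture. The range is optimal for Liouville theory on the sphere, where $\beta\ge\beta_c$ forces $\mathbb EZ^p=\infty$ [LRV, §2.3].

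Let $h$ be a critical point, $\mu=\mu_h$, and $\mathcal E=\mu(G\mu)$. Let $0<\lambda_1\le\lambda_2\le\cdots$ be the nonzero eigenvalues of the form $\|\cdot\|^2$ on $H^1\subset L^2(\mu)$, with $L^2(\mu)$-orthonormal eigenfunctions $e_j$. The Hessian of $I$ at $h$ is
$$\mathcal H(f)=\|f\|^2-\beta\operatorname{Var}_\mu(f).$$
We call a minimiser *nondegenerate* if $\lambda_1>\beta$. Under $\mathbb P$,
$$Y:=X-\mu(X)=\sum_j\lambda_j^{-1/2}\xi_je_j,$$
with independent standard Gaussians $\xi_j$. Let $\mathbb P_*$ be the law of $X$ when the $\xi_j$ instead have variances $(1-\beta/\lambda_j)^{-1}$.

**Theorem 2.** *Assume (T), and that $I$ has a unique minimiser $h$, which is nondegenerate. Put*
$$\log A_\gamma=\log\sigma(e^h)-\tfrac\beta2\mathcal E+\gamma^2\big(\mu(u)+\tfrac{b-1}2\mathcal E\big).$$
*There are real numbers $a_j$ and $C,\gamma_1>0$ such that, for all $J\ge1$ and $\gamma\le\gamma_1$,*
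$$\mathbb EZ^p=A_\gamma^p\prod_{j\ge1}\frac{e^{-\beta/(2\lambda_j)}}{\sqrt{1-\beta/\lambda_j}}\ \Big(1+\sum_{j=1}^{J-1}a_j\gamma^{2j}+R_J\Big),\qquad |R_J|\le C^JJ!\,\gamma^{2J}.$$
*The law of $X-p\gamma G\mu$ under $\mathbb P_\gamma$ is within $C\gamma$ of $\mathbb P_*$ in total variation. The field $\Phi-\gamma^{-1}\log(d\mu/dv)$ converges in law, in $H^{-1}$, to $Y$ under $\mathbb P_*$.*

Taking $J=\lfloor1/(eC\gamma^2)\rfloor$ makes the relative error exponentially small. The expansion and the total variation bound strengthen [LRV] in negative curvature too. The next statement, whose parts (a) and (b) are classical, describes the scope of the hypothesis.

**Proposition 3.** *Assume (T).*

*(a) If $\beta\le0$, the minimiser is unique and nondegenerate.*

*(b) The same holds on the round sphere if $\beta=4-\sum\chi_k>0$ and all $\chi_k>0$.*

*(c) Without the sign condition on the $\chi_k$, uniqueness in (b) can fail.*

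Quantum spheres lie exactly at $\beta=\beta_c$. On the unit sphere $S^2\subset\mathbb R^3$, use cylinder coordinates $(s,\theta)$, so that $x_3=\tanh s$ and $g=\cosh^{-2}(s)(ds^2+d\theta^2)$. Fix $\chi\in[0,2)$ and put
$$\tau=1-\frac\chi2,\qquad \mu^\chi=\frac{\tau\,ds\,d\theta}{4\pi\cosh^2(\tau s)} .$$

- If $\chi>0$, let $\mathcal S$ be the unit-area $\chi/\gamma$-quantum sphere, with its marked points at the poles. Let $\Gamma$ be the group of Möbius maps fixing both poles, and set $d=1$, $\mathbf x=x_3$.
- If $\chi=0$, let $\mathcal S$ be the standard unit-area quantum sphere ($\alpha=\gamma$), with its marked points forgotten. Let $\Gamma$ be the full Möbius group, and set $d=3$, $\mathbf x=(x_1,x_2,x_3)$.

An embedding of $\mathcal S$ is *balanced* if its area measure $\nu$ satisfies $\nu(\mathbf x)=0$. It is unique up to the group $\Gamma_0$ of rotations in $\Gamma$ (see §5). Choose the rotation uniformly, and call the resulting area measure $\nu_\gamma$.

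**Theorem 4.** *For every $\chi\in[0,2)$, $\nu_\gamma\to\mu^\chi$ weakly, in probability. Jointly for finitely many smooth $\varphi$,*
$$\gamma^{-1}\big(\nu_\gamma(\varphi)-\mu^\chi(\varphi)\big)\Longrightarrow\mu^\chi(\varphi Y^\flat).$$
*Here $Y^\flat$ is the centred Gaussian field whose Cameron–Martin space is $\{f\in H^1:\mu^\chi(f)=0,\ \mu^\chi(\mathbf xf)=0\}$, with squared norm $\|f\|^2-4\tau\mu^\chi(f^2)$.*

*For $\chi>0$, the area measure also converges to $\mu^\chi$ in the embedding of [LRV], where the circle average of the field on the cylinder is maximal at $s=0$.*

The last assertion is the second conjecture. For $\chi=0$ the limit is the round sphere. In terms of real $L^2(v)$-orthonormal spherical harmonics, the fluctuation field is then
$$Y^\flat=\sum_{\ell\ge2}\sum_{|m|\le\ell}\Big(\frac{2\pi}{\ell(\ell+1)-2}\Big)^{1/2}\xi_{\ell m}\mathsf Y_{\ell m}.$$

We also obtain a log gas result with no smallness assumption on $\beta$.

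**Corollary 5.** *Assume the hypotheses of Theorem 2, with $\beta>0$. Give $(x_1,\dots,x_N)\in\Sigma^N$ the law proportional to $\exp\big(\frac\beta N\sum_{i<j}G(x_i,x_j)\big)\sigma^{\otimes N}$. Its partition function has the expansion of Theorem 2 with $\gamma^2=\beta/N$, $b=0$, $u=0$. For smooth $\varphi$,*
$$N^{-1/2}\sum_i\big(\varphi(x_i)-\mu(\varphi)\big)\Longrightarrow\mathcal N\Big(0,\ \sum_j\frac{\mu(\varphi e_j)^2}{1-\beta/\lambda_j}\Big).$$

We do not treat cusps ($\chi_k=2$) or the convergence of distance functions.

**Method.** The Ornstein–Uhlenbeck semigroup acts on multiplicative chaos by lowering $\gamma$. Hypercontractivity therefore turns second-moment bounds at one fixed $\gamma_0$ into bounds on moments of order $\gamma^{-2}$. This works for both signs of $\beta$.

The Cameron–Martin shift follows [LRV] and the Laplace method on Wiener space [BA]. A joint LDP for the field and its area, combined with Onofri's inequality, is the strategy of [FT] for disks. In §5 we also use Faddeev–Popov gauge fixing and a probabilistic version of Aubin's improved inequality [Au].

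## 2. Moments and large deviations

### 2.1 Standard tools

Call a finite measure $\rho$ *admissible* if it has a density in $L^q(v)$ for some $q>1$. Then $G\rho\in H$ is continuous, and $\rho(X)$ is a well-defined Gaussian variable. Also $\iint e^{2\gamma_0^2|G|}d\rho\,d\rho<\infty$ for some $\gamma_0>0$.

By the Moser–Trudinger inequality and Rellich's theorem,
$$h_m\rightharpoonup h\text{ in }H\quad\Longrightarrow\quad e^{h_m}\to e^h\text{ in }L^q(v)\text{ for all }q<\infty.\tag{1}$$
The measures $\sigma$ and $\mu_h$ are admissible.

For admissible $\rho$, bounded $\varphi$ and $\gamma\le\gamma_0$, we have the Wiener chaos expansion
$$\int\varphi:\!e^{\gamma X}\!:d\rho=\sum_{j\ge0}\frac{\gamma^j}{j!}\int\varphi:\!X^j\!:d\rho,\qquad
\Big\|\frac1{j!}\int\varphi:\!X^j\!:d\rho\Big\|_2\le C\gamma_0^{-j}\sup|\varphi| .\tag{2}$$
Indeed, the squared norm equals $\iint\varphi(x)\varphi(y)G(x,y)^j\,d\rho\,d\rho/j!$. The same holds for $Y$, whose covariance differs from $G$ by a bounded function.

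We use these standard facts about multiplicative chaos [RV]. The measure $M$ has no atoms, and $Z$ has all negative moments. Adding a continuous $f\in H$ to $X$ multiplies $M$ by $e^{\gamma f}$. For $u=0$ and $F\ge 0$, Girsanov's theorem gives
$$\mathbb E\Big[F(X)\prod_{i=1}^NM(S_i)\Big]=\int_{\prod S_i}\mathbb EF\Big(X+\gamma\sum_iG(x_i,\cdot)\Big)\prod_{i<j}e^{\gamma^2G(x_i,x_j)}\,d\sigma^{\otimes N}.\tag{3}$$

For $0<a\le1$, let $T_a$ multiply the $j$-th Wiener chaos by $a^j$. The inequalities of Nelson [Ja, Ch. 5] and Borell [Bo] state that
$$\|T_aF\|_r\le\|F\|_{r_0}\quad\text{if }1<r_0\le r,\ \ a^2(r-1)\le r_0-1,\tag{4}$$
$$\|T_aF\|_r\ge\|F\|_{r_0}\quad\text{if }F>0,\ \ r\le r_0<1,\ \ a^2(1-r)\le1-r_0.\tag{5}$$
In particular, $\|F\|_r\le r^{j/2}\|F\|_2$ for $F$ in the $j$-th chaos and $r\ge2$.

Write $M^\circ_\gamma=\,:\!e^{\gamma X}\!:\sigma$. By (2),
$$M_\gamma^\circ(\varphi)=T_{\gamma/\gamma_0}M^\circ_{\gamma_0}(\varphi).\tag{6}$$

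### 2.2 Proof of Theorem 1

**Lemma 6.** *Let $\beta_-<0<\beta_+<\beta_c$. Then $\mathbb EZ^r\le C^{|r|}$ for all $r\in[\beta_-/\gamma^2,\beta_+/\gamma^2]$.*

*Proof.* Since $u$ is bounded, we may assume $u=0$. Since $\|Z\|_r$ increases with $r$, it suffices to bound $\|Z\|_{\beta_-/\gamma^2}$ below and $\|Z\|_N$ above, where $N=\lceil\beta_+/\gamma^2\rceil$.

By (5) and (6),
$$\|Z\|_{\beta_-/\gamma^2}\ge\|M^\circ_{\gamma_0}(\Sigma)\|_{\beta_-/\gamma_0^2}>0.$$

For the upper bound we use a classical point vortex estimate [CLMP, Ki]. Fix $\beta'\in(\beta_+,\beta_c)$, so that $\gamma^2N\le\beta'$. The arithmetic–geometric mean inequality gives
$$\prod_{i<j}e^{\gamma^2G(x_i,x_j)}\le\frac1N\sum_i\prod_{j\ne i}e^{\gamma^2NG(x_i,x_j)/2}.$$
Hence, by (3),
$$\mathbb EZ^N\le\sigma(\Sigma)\Big(C\sup_x\int \operatorname{dist}(x,y)^{-\beta'/2}\sigma(dy)\Big)^{N-1}.$$
The supremum is finite by Hölder's inequality, because $\beta'/2<2$ and $\beta'/2+\chi_k<2$ for all $k$. ∎

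**Lemma 7.** *Under $\mathbb P$, the pair $\Theta$ satisfies an LDP with speed $\gamma^{-2}$. Its good rate function equals $\frac12\|h\|^2$ at $\Psi(h)$ and $+\infty$ elsewhere.*

*Proof.* Metrise $\mathcal M$ by $\sum_i2^{-i}|M(\varphi_i)-M'(\varphi_i)|$, where $\varphi_1=1$ and $(\varphi_i)$ is dense in the unit ball of $C(\Sigma)$. Let $P_m$ be the projection onto the first $m$ nonconstant Laplace eigenfunctions of $g$. Put $X_m=P_mX$ and
$$M^\circ_{\gamma,m}=\,:\!e^{\gamma X_m}\!:\sigma=\mathbb E[M_\gamma^\circ\mid X_m].$$

Take $r=\gamma_0^2/\gamma^2$. Identity (6) also holds for $M^\circ_{\gamma,m}$, so (4) gives
$$\|M^\circ_\gamma(\varphi_i)-M^\circ_{\gamma,m}(\varphi_i)\|_r\le\|M^\circ_{\gamma_0}(\varphi_i)-M^\circ_{\gamma_0,m}(\varphi_i)\|_2 .$$
The right side is independent of $\gamma$ and bounded in $i$. It tends to $0$ as $m\to\infty$, by martingale convergence.

The total masses of $M^\circ_\gamma$ and $M^\circ_{\gamma,m}$ are bounded in $L^r$, again by (4). The measures $M$ and $e^{\gamma X_m}\sigma$ differ from these two by deterministic factors $1+O_m(\gamma^2)$. Finally, the $L^r$ norm of $\gamma\|X-X_m\|_{H^{-1}}$ is at most $\gamma_0(\mathbb E\|X-X_m\|^2_{H^{-1}})^{1/2}$. Altogether,
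$$\limsup_{\gamma\to0}\big\|\operatorname{dist}(\Theta,\Psi(\gamma X_m))\big\|_r\le\eta_m,\qquad \eta_m\to0.$$
By Markov's inequality, for each $\delta>0$,
$$\limsup_{\gamma\to0}\gamma^2\log\mathbb P\big(\operatorname{dist}(\Theta,\Psi(\gamma X_m))>\delta\big)\le\gamma_0^2\log(\eta_m/\delta)\xrightarrow[m\to\infty]{}-\infty .$$

So the continuous images $\Psi(P_m\gamma X)$ of $\gamma X$ are exponentially good approximations of $\Theta$. If $h_m\rightharpoonup h$, then also $P_mh_m\rightharpoonup h$. By (1) and weak compactness, $\Psi\circ P_m\to\Psi$ uniformly on balls of $H$. The Gaussian LDP for $\gamma X$ and the extended contraction principle [DZ, Theorem 4.2.23] finish the proof. ∎

*Proof of Theorem 1.* For a closed set $\mathcal C$, let $\mathcal C_R$ be its intersection with $\{|\log M(\Sigma)|\le R\}$. On $\mathcal C_R$, the function $\log M(\Sigma)$ is bounded and continuous. Lemma 7 and Varadhan's lemma [DZ, §4.3] give, for closed $\mathcal C$ and open $\mathcal O$,
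$$\limsup\gamma^2\log\mathbb E[Z^p;\Theta\in\mathcal C_R]\le-\inf_{\Psi^{-1}(\mathcal C_R)}I,\qquad
\liminf\gamma^2\log\mathbb E[Z^p;\Theta\in\mathcal O]\ge-\inf_{\Psi^{-1}(\mathcal O)}I .$$

Choose $\delta>0$ with $\beta+\delta<\beta_c$. By Lemma 6,
$$\mathbb E[Z^p;|\log Z|>R]\le e^{-\delta R/\gamma^2}\,\mathbb E\big[Z^{p+\delta/\gamma^2}+Z^{p-\delta/\gamma^2}\big]\le e^{(C-\delta R)/\gamma^2}.$$
Letting $R\to\infty$ gives the upper bound for $\mathcal C$ itself.

The lower bound and Lemma 6 show that $I_{\beta'}$ is bounded below for every $\beta'<\beta_c$. Choose $a\in(0,1)$ with $\beta/a<\beta_c$. Then
$$I_\beta=\tfrac{1-a}2\|\cdot\|^2+aI_{\beta/a}$$
is coercive. By (1), its sublevel sets are weakly compact and have compact images under $\Psi$. So the minimum is attained and the rate function is good.

Applying the two bounds to the whole space gives $\gamma^2\log\mathbb EZ^p\to-I_*$. Dividing by $\mathbb EZ^p$ gives the LDP. ∎

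## 3. Expansion around a critical point

In Lemmas 8–10, $h$ is any critical point and $\mu=\mu_h$. Condition (T) is not needed there. Define $A_\gamma$ as in Theorem 2, and put
$$\bar u=u-\mu(u)+(b-1)(G\mu-\mathcal E),\qquad W(\varphi)=\int\varphi\,e^{\gamma^2\bar u}:\!e^{\gamma Y}\!:d\mu,\qquad W=W(1).$$
Note that $\mu(\bar u)=0$. A tilde denotes evaluation at the shifted field $X+p\gamma G\mu$.

**Lemma 8.** *For measurable $F\ge0$,*
$$\mathbb E[Z^pF]=A_\gamma^p\,\mathbb E[W^p\widetilde F],\qquad A_\gamma^p=e^{-I(h)/\gamma^2+O(1)}.\tag{7}$$
*Moreover $\widetilde M(\varphi)=A'_\gamma e^{\gamma\mu(X)}W(\varphi)$, with a constant $A'_\gamma=\sigma(e^h)e^{O(\gamma^2)}$.*

*Proof.* Comparing variances gives
$$:\!e^{\gamma X}\!:\ =e^{\gamma\mu(X)-\gamma^2G\mu+\gamma^2\mathcal E/2}:\!e^{\gamma Y}\!:.$$
Since $p\gamma^2G\mu=h+b\gamma^2G\mu$, the formula for $\widetilde M$ follows, with
$$\log A'_\gamma=\log\sigma(e^h)+\gamma^2\big(\mu(u)+(b-\tfrac12)\mathcal E\big).$$
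The Cameron–Martin factor of the shift is $\exp(-p\gamma\mu(X)-p^2\gamma^2\mathcal E/2)$. Its product with $\widetilde Z^p$ is $A_\gamma^pW^p$. Finally, $I(h)=\beta^2\mathcal E/2-\beta\log\sigma(e^h)$. ∎

By (2), $W(\varphi)=\sum_j\gamma^jW_j(\varphi)$, with absolute convergence in $L^2$, where
$$W_j(\varphi)=\sum_{2i+m=j}\frac1{i!\,m!}\int\varphi\,\bar u^i:\!Y^m\!:d\mu .$$
These variables do not depend on $\gamma$, and $W_j(\varphi)$ has parity $(-1)^j$ under $X\mapsto-X$. The first terms are $W_0(\varphi)=\mu(\varphi)$ and $W_1(\varphi)=\mu(\varphi Y)$. In particular $W_1(1)=0$, and
$$W_2(1)=V:=\frac12\int:\!Y^2\!:d\mu=\frac12\sum_j\frac{\xi_j^2-1}{\lambda_j}.$$
Here $\sum\lambda_j^{-2}<\infty$, because the covariance of $Y$ lies in $L^2(\mu\otimes\mu)$.

Fix a finite set of bounded functions $\varphi$ containing $1$, and put
$$L=\max\Big(1,\ \max_\varphi\sup_{j\ge1}|W_j(\varphi)|^{1/j}\Big).$$

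**Lemma 9.** *$\mathbb Ee^{cL^2}<\infty$ for some $c>0$.*

*Proof.* By (2) and (4), $\|W_j(\varphi)\|_r\le(C\sqrt r)^j$ for all $j\ge1$ and $r\ge2$. For large $x$, take $r=(x/eC)^2$. Markov's inequality gives $\mathbb P(|W_j(\varphi)|>x^j)\le e^{-jr}$. Sum over $j$ and $\varphi$. ∎

**Lemma 10.** *For every $\varepsilon>0$ there are an open neighbourhood $U$ of $\Psi(h)$ and $c>0$ such that*
$$\mathbb E[W^p;\ \widetilde\Theta\in U,\ \gamma L>\varepsilon]\le e^{-c/\gamma^2}.$$

*Proof.* Given $\eta>0$, choose a measure $\rho$ with smooth density such that $\operatorname{Var}((\mu-\rho)(X))\le\eta$. The first coordinate of $\widetilde\Theta$ is $\gamma X+h+O(\gamma^2)$, and the second is given by Lemma 8. So we can choose $U$ such that, for small $\gamma$, the event $\widetilde\Theta\in U$ implies
$$|\gamma\rho(X)|\le\eta,\qquad|\gamma\mu(X)+\log W|\le\eta .$$
On this event, $W^p\le e^{2|p|\eta}e^{-p\gamma(\mu-\rho)(X)}$. By Cauchy–Schwarz and Lemma 9, the expectation is at most
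$$e^{2|p|\eta+p^2\gamma^2\eta}\,\mathbb P(L>\varepsilon/\gamma)^{1/2}\le Ce^{(C\eta-c\varepsilon^2)/\gamma^2}.$$
The constants do not depend on $\eta$, so it suffices to take $\eta$ small. ∎

*Proof of Theorem 2.* The minimiser is unique and the rate function is good. So Theorem 1 and (7) give $\mathbb E[W^p;\widetilde\Theta\notin U]\le e^{-c/\gamma^2}$. With Lemma 10, for each $\varepsilon>0$ there is $c>0$ such that
$$\mathbb E[W^p;\gamma L>\varepsilon]\le e^{-c/\gamma^2}.\tag{8}$$

For complex $|\zeta|\le1/(2L)$, define
$$w(\zeta)=1+\sum_{j\ge2}\zeta^jW_j(1),\qquad F(\zeta)=\exp\big((\beta\zeta^{-2}+b)\log w(\zeta)\big)=\sum_{j\ge0}F_j\zeta^j .$$
On this disc, $|w-1|\le\frac12$ and $\log w=\zeta^2V+O(|\zeta|^3L^3)$. So $F$ is holomorphic, $F_0=e^{\beta V}$, and $F(\gamma)=W^p$ when $\gamma L\le\frac12$. For $\varepsilon\le\frac14$ and $|\zeta|\le2\varepsilon/L$,
$$|F(\zeta)|\le D:=C\exp(\beta V+C\varepsilon L^2),\tag{9}$$
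where $C$ does not depend on $\varepsilon$.

For every $\beta'<\lambda_1$,
$$\mathbb Ee^{\beta'V}=\prod_je^{-\beta'/(2\lambda_j)}(1-\beta'/\lambda_j)^{-1/2}<\infty.\tag{10}$$
Nondegeneracy therefore gives $e^{\beta V}\in L^q$ for some $q>1$. By Lemma 9 and Hölder's inequality, we can fix $\varepsilon$ so that $D\in L^{q'}$ for some $q'>1$. A second application gives $\mathbb E[DL^m]\le C^m\sqrt{m!}$ for $m\ge1$.

Cauchy's estimate gives $|F_j|\le D(L/2\varepsilon)^j$. Summing geometric series,
$$\Big|W^p-\sum_{j<m}\gamma^jF_j\Big|\le2D(\gamma L/\varepsilon)^m\quad\text{if }\gamma L\le\varepsilon,$$
$$\sum_{j<m}\gamma^j|F_j|\le2D(\gamma L/\varepsilon)^m\quad\text{if }\gamma L>\varepsilon.$$
Combine these with (8) and the inequality $e^{-c/\gamma^2}\le\sqrt{m!}\,(\gamma^2/2c)^{m/2}$. For all $m\ge1$ we obtain
$$\Big\|W^p-\sum_{j<m}\gamma^jF_j\Big\|_1\le C^m\sqrt{m!}\,\gamma^m .\tag{11}$$

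Replacing $X$ by $-X$ replaces $F(\zeta)$ by $F(-\zeta)$. Hence $\mathbb EF_j=0$ for odd $j$. Take $m=2J$ in (11), and use (7), (10) and $\sqrt{(2J)!}\le2^JJ!$. This gives the expansion, with $a_j=\mathbb EF_{2j}/\mathbb EF_0$.

By (7), the law of $X-p\gamma G\mu$ under $\mathbb P_\gamma$ has density $W^p/\mathbb EW^p$ with respect to $\mathbb P$. The law $\mathbb P_*$ has density $e^{\beta V}/\mathbb Ee^{\beta V}$. So (11) with $m=1$ gives the total variation bound.

Finally, Lemma 8 gives
$$\widetilde\Phi-\gamma^{-1}\log\frac{d\mu}{dv}=Y-\gamma^{-1}\log W+O(\gamma).$$
Since $\|W-1\|_2=O(\gamma^2)$, this tends to $Y$ in $\mathbb P$-probability. Together with the $L^1$ convergence of the densities, this proves the last assertion. ∎

*Proof of Corollary 5.* Here $p=N$. By (3), the partition function is $\mathbb EZ^N$. Also by (3), $X$ under $\mathbb P_\gamma$ has the law of $X'+\gamma\sum_iG(x_i,\cdot)$, where $X'$ is a free field independent of the gas.

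Pair $X-N\gamma G\mu$ with $-\Delta\varphi/2\pi$, and put $c_j=\mu(\varphi e_j)$. The result is $\gamma\sum_i(\varphi(x_i)-\mu(\varphi))$ plus an independent centred Gaussian of variance $\sum c_j^2\lambda_j$. By Theorem 2, it converges to a centred Gaussian of variance $\sum c_j^2\lambda_j/(1-\beta/\lambda_j)$. Divide the characteristic functions and use $\gamma^2=\beta/N$. ∎

## 4. Proof of Proposition 3

**(a)** For $\beta\le0$, the functional $I$ is strictly convex and $\lambda_1>0\ge\beta$.

**(b)** Condition (T) forces $n\ge3$. Luo and Tian [LT] prove that a conformal metric of curvature one on the sphere, with $n\ge3$ prescribed cone points and angles in $(0,2\pi)$, is unique. So $I$ has only one critical point. Nondegeneracy also goes back to [LT]; we include a proof.

Minimality gives $\lambda_1\ge\beta$. Suppose $f$ is a real eigenfunction with eigenvalue $\beta$. In a holomorphic coordinate, write $\mu=e^\omega d^2z$. By elliptic regularity, $h$ and $f$ are continuous, and smooth away from the $z_k$. There they satisfy
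$$\omega_{z\bar z}=-\tfrac{\pi\beta}2e^\omega,\qquad f_{z\bar z}=-\tfrac{\pi\beta}2e^\omega f .$$
Differentiating shows that $\mathsf q=f_{zz}-\omega_zf_z=e^\omega\partial_z(e^{-\omega}f_z)$ is holomorphic away from the $z_k$.

Centre the coordinate at $z_k$, and write $\chi=\chi_k\in(0,2)$. Then $e^\omega\asymp|z|^{-\chi}$, so $\Delta h$ and $\Delta f$ are $O(|z|^{-\chi})$. The Green representation gives
$$|\nabla h|+|\nabla f|\le C+C\int_{|y|<1}\frac{d^2y}{|z-y|\,|y|^{\chi}}\le C|z|^{-\chi/2}.$$
Hence $\omega_z=O(|z|^{-1})$ and $\Delta f_z=O(|z|^{-1-\chi})$. The interior gradient estimate on $B(z,|z|/2)$ gives $f_{zz}=O(|z|^{-1-\chi/2})$. Thus $\mathsf q=o(|z|^{-2})$, and $\mathsf q$ has at most a simple pole.

The one-form $\bar{\mathsf q}\,e^{-\omega}f_z\,d\bar z$ is independent of the coordinate, and its differential is $|\mathsf q|^2e^{-\omega}dz\wedge d\bar z$. It is $O(|z|^{-1+\chi/2})$ at each cone point, so Stokes' theorem gives $\mathsf q=0$.

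Therefore $e^{-\omega}f_{\bar z}\,\partial_z$ is a holomorphic vector field. It is $O(|z|^{\chi/2})$ at each $z_k$, so it extends to the sphere with at least three zeros. It must vanish identically. Then $f$ is constant, a contradiction.

**(c)** On $\hat{\mathbb C}$, put weight $\frac12$ at each of $\pm\varepsilon,\pm\varepsilon^{-1}$, and weight $-\frac14$ at each of $\pm1$. Then $\beta=\frac52<3=\beta_c$, and the data are invariant under the antipodal map.

For antipodally even $f\in H$, Moser's inequality [Mo] reads $\log v(e^f)\le\|f\|^2/16+C$. The densities $d\sigma/dv$ are bounded in $L^{3/2}$ as $\varepsilon\to0$. By Hölder's inequality, every even $h$ satisfies
$$I(h)\ge\tfrac12\|h\|^2-\tfrac56\log v(e^{3h})-C\ge\big(\tfrac12-\tfrac{15}{32}\big)\|h\|^2-C\ge-C,$$
uniformly in $\varepsilon$.

Now let $h$ be $2\min(\log^+|z|^{-1},\log\varepsilon^{-1})$ minus its mean, which is bounded. Then $\frac12\|h\|^2=2\log\varepsilon^{-1}$ and $\sigma(e^h)\ge c/\varepsilon$. Hence $I(h)\le C-\frac12\log\varepsilon^{-1}$. For small $\varepsilon$, no minimiser is even, so there are at least two. ∎

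## 5. Quantum spheres: proof of Theorem 4

Put weight $\chi$ at each pole of $S^2$, so that $\sigma\propto\cosh^{-2\tau}(s)\,ds\,d\theta$. Take $u=0$, $b=1$ and $\beta=4\tau=\beta_c$. Write $\mu=\mu^\chi$ and $\nu=M/Z$. The measure $Z^p\,\mathbb P$ is now infinite.

We use the following theorem of Ang, Holden and Sun [AHS, Theorems 1.2 and B.5].

> Move an embedding of $\mathcal S$ by an independent element sampled from Haar measure on $\Gamma$. Up to a constant factor, the law of the resulting field is the law under $Z^p\mathbb P$ of the field $X-(Q-\chi/\gamma)\log\cosh s+\text{const}$ on the cylinder, normalised to have unit area. Its area measure is $\nu$.

In [AHS] this is stated before fixing the area, and with another background metric. The form above follows by Weyl invariance [DKRV] and by changing variables from the zero mode $c$ to the total area $e^{\gamma c}Z$.

### Step 1. Fixing the gauge

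For $t\in\mathbb R^d$, let $\psi_t\in\Gamma$ be the time-one flow of the spherical gradient of $t\cdot\mathbf x$. Then $\psi_t^{-1}=\psi_{-t}$ and $|\psi_t(x)-x|\le|t|$. For $d=1$, $\psi_t$ is the translation $s\mapsto s+t$.

Every element of $\Gamma$ is uniquely $\psi_t\circ\mathsf r$ with $\mathsf r\in\Gamma_0$. In these coordinates, Haar measure is the product of a smooth positive measure in $t$ and the uniform measure in $\mathsf r$.

For each atomless probability measure $\nu$ there is a unique $t(\nu)$ with $\nu(\mathbf x\circ\psi_{-t(\nu)})=0$. For $d=1$ this follows from monotonicity. For $d=3$ it is the existence and uniqueness of the conformal barycentre [DE].

Apply the theorem above to a balanced embedding. It shows that under $Z^p\mathbb P$, the parameter $t(\nu)$ and the field moved by $\psi_{-t(\nu)}$ have a product law. Weighting by a function of $t(\nu)$ therefore does not change the law of the surface. Put
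$$K=e^{-|t(\nu)|^2/\gamma^2}\,\mathbf 1\{|t(\nu)|\le\tfrac1{10}\}.$$
Then $KZ^p\mathbb P$ is a finite measure. After normalising it, the surface has the law of $\mathcal S$, and $(\psi_{-t(\nu)})_*\nu$ has the law of $\nu_\gamma$.

Since $|\nu(\mathbf x)|=|\nu(\mathbf x-\mathbf x\circ\psi_{-t(\nu)})|\le|t(\nu)|$, we have
$$K\le e^{-|\nu(\mathbf x)|^2/\gamma^2}\mathbf 1_{\mathcal D},\qquad \mathcal D=\{|\nu(\mathbf x)|\le\tfrac1{10}\}.\tag{12}$$

### Step 2. The variational problem

Let $h=2\tau\log\cosh s-2\log\cosh\tau s+\text{const}\in H$. Then $\mu_h=\mu$, and differentiating twice shows that $h=\beta G\mu$. Consequently
$$I(h+f)-I(h)=\tfrac12\|f\|^2-4\tau\log\mu(e^{f-\mu(f)}).$$

We rescale the cylinder (compare [DET, FT]). Define $\hat f$ by $\hat f(\tau s,\theta)=f(s,\theta)$. The law of $f$ under $\mu$ is that of $\hat f$ under the uniform measure $\mu^0$, and
$$\|f\|^2=\tau\|\hat f\|^2+\frac{\tau^{-1}-\tau}{2\pi}\int(\partial_\theta\hat f)^2ds\,d\theta.\tag{13}$$

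Onofri's inequality [On] states that $\frac12\|\hat f\|^2\ge4\log\mu^0(e^{\hat f-\mu^0(\hat f)})$. Equality holds exactly when $e^{\hat f}\mu^0$ is proportional to a Möbius image of $\mu^0$.

So $h$ minimises $I$. When $\tau<1$, equality also forces $\partial_\theta\hat f=0$. In both cases, every minimiser $h'$ has $\mu_{h'}=(\psi_t)_*\mu$ for some $t$. This measure is balanced only for $t=0$. Therefore
$$h\text{ is the unique minimiser of }f\mapsto I(f)+|\mu_f(\mathbf x)|^2.\tag{14}$$

On the round sphere, $\|\hat f\|^2\ge4\operatorname{Var}_{\mu^0}(\hat f)$, with equality exactly for affine functions of $x$. By (13), $\mathcal H\ge0$. Modulo constants, its kernel is spanned by the components of $\mathbf k$, where $\mathbf k=2\tau\tanh\tau s$ if $\chi>0$ and $\mathbf k=2\mathbf x$ if $\chi=0$.

Integration by parts gives, for smooth $\varphi$,
$$\mu(\nabla\varphi\cdot\nabla\mathbf x_i)=\mu(\varphi\mathbf k_i),\qquad\text{and}\qquad\mu(\mathbf x_i\mathbf k_j)=\kappa\delta_{ij}\ \text{ with }\kappa>0.\tag{15}$$
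Thus, for each $a>0$, the form $\mathcal H(f)+2a|\mu(\mathbf xf)|^2$ is positive definite on $H$. It is a Hilbert–Schmidt perturbation of $\|f\|^2$, so it is coercive. Put
$$S_a=\beta V-a|\mu(\mathbf xY)|^2 .$$
Diagonalising the form as in (10), we see that $e^{S_a}\in L^q$ for some $q>1$. Moreover, the normalised measure $e^{S_a}\mathbb P$ is Gaussian with this Cameron–Martin form.

### Step 3. Moments beyond the critical exponent

We claim that for some $\delta>0$ and all $R>0$,
$$\mathbb E[Z^p;\ \mathcal D,\ |\log Z|>R]\le e^{(C-\delta R)/\gamma^2}.\tag{16}$$
Choose $\delta$ with $\beta+2\delta<2\beta$, and also $\beta+2\delta<4$ if $\chi>0$. Put $N=\lceil(\beta+2\delta)/(2\gamma^2)\rceil$. Since $p\ge\delta/\gamma^2$ and $2N-p\ge\delta/\gamma^2$, it suffices to prove $\mathbb E[Z^{2N};\mathcal D]\le C^N$.

If the sets $S,S'$ are at positive distance, then $G$ is bounded on $S\times S'$. Since $\lim\gamma^2N<\beta_c$, formula (3) and Lemma 6 give
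$$\mathbb E[M(S)^NM(S')^N]\le e^{C\gamma^2N^2}(\mathbb EZ^N)^2\le C^N.\tag{17}$$

*Case $\chi=0$.* On $\mathcal D$ we have $\iint|x-y|^2d\nu\,d\nu=2-2|\nu(\mathbf x)|^2\ge1.98$. Since $|x-y|\le2$, it follows that $\nu\otimes\nu(|x-y|\ge1)\ge\frac14$. Partition $S^2$ into finitely many cells of diameter at most $\frac13$. Then $Z^2\le4\sum M(S)M(S')$, where the sum is over pairs of cells at distance at least $\frac13$. Apply (17).

*Case $\chi>0$.* On $\mathcal D$, both $\{x_3\ge-\frac12\}$ and $\{x_3\le\frac12\}$ have $\nu$-mass at least $\frac14$. So either both caps $\{\pm x_3>\frac12\}$ have mass at least $\frac18$, or the band $\{|x_3|\le\frac12\}$ does. The first case is covered by (17). On the band, $d\sigma/dv$ is bounded. Since $\lim2N\gamma^2<4$, Lemma 6 without insertions gives $\mathbb E[M(\text{band})^{2N}]\le C^N$.

This proves (16).

### Step 4. Uniform integrability

Let $U$ be an open neighbourhood of $\Psi(h)$. Fix $R$ so large that $C-\delta R<-I(h)-1$ in (16).

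On the closed set $\{|\log M(\Sigma)|\le R\}\setminus U$, the function $\beta\log Z-|\nu(\mathbf x)|^2$ of $\Theta$ is bounded and continuous. If some $\Psi(f)$ lies in this set, then by (1) the infimum of $I(f)+|\mu_f(\mathbf x)|^2$ over such $f$ is attained. By (14), it exceeds $I(h)$. Lemma 7, Varadhan's lemma, (12) and (16) therefore give
$$\mathbb E[KZ^p;\Theta\notin U]\le e^{-(I(h)+c)/\gamma^2}.$$

Now apply the shift of Lemma 8. The weight becomes proportional to $\widetilde KW^p$, and the area measure becomes $\widetilde\nu=W(\cdot)/W$. Define $L$ using the functions $1,\mathbf x_1,\dots,\mathbf x_d$. By the last bound and Lemma 10, for every $\varepsilon>0$,
$$\mathbb E[\widetilde KW^p;\gamma L>\varepsilon]\to0 .$$

On $\{\gamma L\le\varepsilon\}$ with $\varepsilon\le\frac14$, we have $\widetilde\nu(\mathbf x)=\gamma\mu(\mathbf xY)+O(\gamma^2L^2)$. So (9) and (12) give
$$\widetilde KW^p\le C\exp(S_1+C\varepsilon L^2).$$
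For small $\varepsilon$, the right side is integrable by Step 2 and Lemma 9. Hence $\widetilde KW^p$ is uniformly integrable along any sequence $\gamma\to0$.

### Step 5. The limit

In this step, the error terms are understood in $\mathbb P$-probability. For bounded $\varphi$,
$$\widetilde\nu(\varphi)=\mu(\varphi)+\gamma\mu(\varphi Y)+O(\gamma^2).$$
In particular $\widetilde\nu\to\mu$. So the maps $t\mapsto\widetilde\nu(\mathbf x\circ\psi_{-t})$ converge locally uniformly to $t\mapsto\mu(\mathbf x\circ\psi_{-t})$. By (15), the limit map has a nondegenerate zero at $0$. Such a zero persists under small uniform perturbations, by Brouwer degree. By uniqueness, $t_\gamma:=t(\widetilde\nu)\to0$.

For smooth $\varphi$, Taylor's formula and (15) now give
$$\widetilde\nu(\varphi\circ\psi_{-t_\gamma})=\mu(\varphi)+\gamma\mu(\varphi Y)-t_\gamma\cdot\mu(\varphi\mathbf k)+o(\gamma+|t_\gamma|).$$
Taking $\varphi=\mathbf x_i$ shows that $t_\gamma/\gamma\to\mu(\mathbf xY)/\kappa$. Hence $\widetilde KW^p\to\exp(S_{1/\kappa^2})$ in probability, and in $L^1$ by Step 4. It also follows that
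$$\gamma^{-1}\big(\widetilde\nu(\varphi\circ\psi_{-t_\gamma})-\mu(\varphi)\big)\to\mu(\varphi\,\Pi Y),\qquad\Pi f=f-\mathbf k\cdot\mu(\mathbf xf)/\kappa .$$

Under the limit law, $Y$ has Cameron–Martin space $\{f\in H^1:\mu(f)=0\}$, with form $\mathcal H(f)+2\kappa^{-2}|\mu(\mathbf xf)|^2$. This space is the orthogonal sum of the span of the $\mathbf k_i$ and the subspace $\{\mu(\mathbf xf)=0\}$. The map $\Pi$ is the orthogonal projection onto the second summand, on which the form equals $\mathcal H$.

So $\Pi Y$ has the law of $Y^\flat$. By Step 1, this proves the fluctuation statement, and hence also $\nu_\gamma\to\mu$.

### Step 6. The embedding of [LRV]

Let $\chi>0$. We have $Q-\chi/\gamma=p\gamma/2$ and $G\mu=h/(4\tau)$. After the shift, $\gamma$ times the circle average of the field on the cylinder is therefore
$$\gamma B_s-\Big(2+\frac{\gamma^2}{2\tau}\Big)\log\cosh\tau s+\text{const},$$
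where $B$ is a two-sided Brownian motion under $\mathbb P$, with $B_0=0$.

Its maximiser $s_\gamma$ satisfies $2\log\cosh\tau s_\gamma\le\gamma B_{s_\gamma}$. Almost surely $\sup_s|B_s|/(1+|s|)<\infty$, so $s_\gamma\to0$.

The area measure in the embedding of [LRV] is $(\psi_{-s_\gamma})_*\widetilde\nu$. It tends to $\mu$ in $\mathbb P$-probability. Since the densities converge in $L^1$, it also tends to $\mu$ in probability under the normalised measures $\widetilde KW^p\,\mathbb P$. ∎
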